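# A categorical AGT correspondence for moduli of sheaves on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lift the generating currents of the deformed $W$-algebra of $\mathfrak{gl}_r$ to functors on the derived category of the moduli stack of rank $r$ sheaves on an arbitrary smooth projective surface. We then prove that the AGT relation between these currents and the Ext operator lifts to an isomorphism of functors. The currents come from a semiorthogonal decomposition of the Hecke correspondence into $r$ pieces, and the AGT relation holds because the Ext functor respects this decomposition.

## 1. Introduction

**1.1.** Fix a smooth projective complex surface $S$. By the work of Grojnowski [G] and Nakajima [Nak], the cohomology of the Hilbert schemes of points on $S$ is a Fock space. Carlsson and Okounkov [CO] showed that the Ext bundle between two Hilbert schemes acts on this space as a vertex operator, and the $K$-theoretic statement appears in [CNO].

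The conjecture of Alday, Gaiotto and Tachikawa [AGT] concerns sheaves of higher rank $r$, and it has two parts. The first is that a $W$-algebra with $r$ generating currents should take the place of the Heisenberg algebra. For $\mathbb A^2$ this was proved in [MO, SV], see also [BFN]. The second is that the Ext operator should be a vertex operator for this algebra.

In $K$-theory, both parts are due to Neguț: in [N4] for $\mathbb A^2$, and in [N1, N2, N3] for smooth moduli spaces of stable sheaves on projective surfaces. He constructs currents $W_k(z)=\sum_{n\in\mathbb Z}W_{n,k}z^{-n}$, which vanish for $k>r$, and proves that the Ext operator $A$ of mass $m$ satisfies

$$
A\,W_k(z)\,(1-z)=m^k\,W_k(z\gamma)\,A\left(1-\frac z{q^k}\right),\qquad \gamma=\frac{m^r\det\mathcal U}{q^r\det\mathcal U'}. \tag{1.1}
$$

Here $q=[\omega_S]$, and $\mathcal U',\mathcal U$ are the universal sheaves on the source and target of $A$.

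**1.2.** The Hecke operators behind (1.1) are lifted to derived categories in [N1], together with some of their commutation relations. The Ext operator has an evident lift as well. This leads to the following.

> **Problem:** lift the currents $W_k(z)$ to functors, in such a way that (1.1) becomes an isomorphism.

The obstacle is that $W_{n,k}$ is defined as an alternating sum of products of Hecke operators of unbounded length, see (4.1). Its properties rest on cancellations between different summands. The direct sum of the lifts of these summands does not even vanish for $k=r+1$. We solve the Problem by giving the currents a different definition.

**1.3.** Fix a polarization of $S$, a rank $r\geq1$ and a first Chern class. Let $\mathcal M$ be the derived stack of slope semistable torsion-free sheaves with these invariants and arbitrary $c_2$. We do not assume that $\mathcal M$ is smooth, or that rank and degree are coprime. We will use the Hecke correspondences of [N1, N2], recalled in Section 2:

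$$
\mathfrak Z_1=\{\mathcal F_0\subset_x\mathcal F_1\},\qquad \mathfrak Z_2^\bullet=\{\mathcal F_0\subset_x\mathcal F_1\subset_x\mathcal F_2\}.
$$

The maps $p_+,p_-:\mathfrak Z_1\to\mathcal M\times S$ record $(\mathcal F_0,x)$ and $(\mathcal F_1,x)$. The maps $\pi_+,\pi_-:\mathfrak Z_2^\bullet\to\mathfrak Z_1$ record the lower and the upper inclusion. Let $\mathcal L$ be the line bundle $\mathcal F_1/\mathcal F_0$ on $\mathfrak Z_1$.

We write $D_X$ for the derived category of $X$, compose functors by juxtaposition, and let a complex stand for the functor of tensoring with it. Put

$$
Y=\pi_{+*}\pi_-^*:D_{\mathfrak Z_1}\to D_{\mathfrak Z_1},\qquad \mathbf q=\omega_S[2].
$$

The Hecke functors of [N1] are then

$$
\widetilde e_{(d_1,\dots,d_n)}=p_{+*}\mathcal L^{d_1}Y\mathcal L^{d_2}Y\cdots Y\mathcal L^{d_n}p_-^*.
$$

We regard them as endofunctors of $D_{\mathcal M\times S}$. To get functors $D_{\mathcal M}\to D_{\mathcal M\times S}$, as in [N1], one first pulls back to $\mathcal M\times S$.

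**Theorem 1.4.** *There are fully faithful functors $\Psi_1,\dots,\Psi_r:D_{\mathcal M\times S}\to D_{\mathfrak Z_1}$, with $\Psi_1=\mathcal Lp_-^*$, and semiorthogonal decompositions*

$$
D_{\mathfrak Z_1}=\langle\mathcal E_r,\dots,\mathcal E_1\rangle,\qquad \mathcal E_k=\langle\dots,\operatorname{Im}Y^2\Psi_k,\operatorname{Im}Y\Psi_k,\operatorname{Im}\Psi_k\rangle .
$$

*There are also endofunctors $\mathsf W_{n,k}$ of $D_{\mathcal M\times S}$, for $n\in\mathbb Z$ and $1\le k\le r$, with the following properties.*

1. *For $n\ge1$ we have $\mathsf W_{-n,k}[k-1]\cong p_{+*}Y^{n-1}\Psi_k$.*
2. *Setting $\Psi_{r+1}=0$, the functor $\mathcal L\Psi_k$ has a filtration with pieces*
$$\Psi_{k+1}\qquad\text{and}\qquad \mathbf q^nY^n\Psi_1\mathsf W_{n,k}[k-1],\quad n\geq0.$$
3. *The functor $\mathsf W_{n,k}$ preserves perfect complexes, and induces $W_{n,k}$ in $K$-theory.*

All decompositions and filtrations are finite for each value of $c_2$. Property (2) says that, in the "basis" $\Psi_1,\dots,\Psi_r$, tensoring with $\mathcal L$ is a companion matrix whose entries are the currents. This is analogous to the way deformed $W$-algebras arise from Drinfeld–Sokolov reduction of difference operators [FRS]. It implies that the $r$ currents generate the Hecke functors in the following sense.

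**Corollary 1.5.** *If $d_1,\dots,d_{n-1}\ge0$ and $d_n\ge1$, then $\widetilde e_{(d_1,\dots,d_n)}$ has a filtration whose pieces are compositions of the functors $\mathsf W_{j,k}$ with $1\le k\le r$, up to shifts and powers of $\omega_S$.*

**1.6.** Let $\mathcal M'$ be a second such stack, of the same rank $r$ and with any first Chern class. For $d\in\mathbb Z$, let $\mathsf A_d:D_{\mathcal M'\times S}\to D_{\mathcal M\times S}$ be the $S$-linear functor whose kernel on $\mathcal M\times\mathcal M'=\{(\mathcal F,\mathcal F')\}$ is

$$
\operatorname{Sym}^d\big(\operatorname{RHom}(\mathcal F,\mathcal F')^\vee\big).
$$

We call the sequence $\mathsf A=(\mathsf A_d)_{d\in\mathbb Z}$ the **Ext functor**. For such a sequence $F=(F_d)$, define new sequences by

$$
(tF)_d=F_{d-1},\qquad(\gamma F)_d=\det\mathcal U\circ F_{d-r}\circ(\det\mathcal U')^{-1}.
$$

Our main result is the following.

**Theorem 1.7.** *For all $n\in\mathbb Z$ and $1\le k\le r$, there are natural transformations as displayed below, and an isomorphism of functors*

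$$
\operatorname{Cone}\Big(\mathsf A\,\mathsf W_{n+1,k}\to\mathsf A\,\mathsf W_{n,k}\Big)\ \cong\ t^k\gamma^{-n}\operatorname{Cone}\Big(\mathbf q^k\,\mathsf W_{n,k}\,\mathsf A[-1]\to\gamma^{-1}\,\mathsf W_{n+1,k}\,\mathsf A[1]\Big). \tag{1.2}
$$

When rank and degree are coprime, the $\mathsf A_d$ preserve perfect complexes. By Serre duality, $A=\sum_dt^d[\mathsf A_d]$ is then the Ext operator of mass $m=qt$, and the class of (1.2) is the coefficient of $z^{-n}$ in (1.1).

The two theorems give a recursion for $\mathsf A$. By Theorem 1.4, any object pushed forward along $p_+$ is an iterated extension of objects $\mathsf W_{-n,k}(E)$ with $n\ge1$. Theorem 1.7 expresses $\mathsf A\mathsf W_{-n,k}(E)$ through the values of $\mathsf A$ at smaller $c_2$.

**1.8.** To prove Theorem 1.7, we extend $\mathsf A$ to a functor $\mathsf G$ between the Hecke correspondences. Its kernel is built from homomorphisms between one inclusion of sheaves and another. We show that $\mathsf G$ commutes with $Y$ up to $\gamma$ and preserves each $\mathcal E_k$. It therefore commutes with the projections that define the currents.

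Our main external input is Jiang's projectivization formula [J], which extends [JL] and was applied to Hecke correspondences in [J]. We compare two projectivizations by the local cohomology argument familiar from variation of GIT [BFK, Hal]. Related wall-crossing formulas in $K$-theory appear in [OS], and operators analogous to $Y$ and $\mathcal L$ appear in [CGM]. For other categorical Hecke relations see [PS, Z]. Vertex operators and $W_{1+\infty}$ are obtained from Heisenberg categories in [CL, CLLS].

We do not lift the quadratic relations among the currents themselves. For those we have only the $K$-theoretic statement of [N1, N2].

**1.9.** Section 2 sets up the Hecke correspondences. In Section 3 we define the functors $\mathsf W_{n,k}$, and prove Corollary 1.5 and all of Theorem 1.4 except (3), which is proved in Section 4. In Section 5 we prove Theorem 1.7, using a statement about pairs of projectivizations whose proof is deferred to Section 6.

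## 2. The moduli stack of sheaves

**2.1.** All stacks, fiber products and functors are derived, and $D_X$ is the stable $\infty$-category of quasi-coherent complexes. A *filtration* of an object or a functor presents it as a finite iterated extension of its *pieces*.

We set $\operatorname{Sym}^d=0$ for $d<0$. An exact triangle $V'\to V\to V''$ induces a natural filtration of $\operatorname{Sym}^dV$ with pieces $\operatorname{Sym}^iV'\otimes\operatorname{Sym}^{d-i}V''$. If $V'$ is a line bundle, it also induces an exact triangle

$$
V'\otimes\operatorname{Sym}^{d-1}V\to\operatorname{Sym}^dV\to\operatorname{Sym}^dV''. \tag{2.1}
$$

In characteristic zero, $\operatorname{Sym}^d$ commutes with duality of perfect complexes, and $\operatorname{Sym}^d(V[2])=(\operatorname{Sym}^dV)[2d]$.

The stack $\mathcal M$ is open in the stack of perfect complexes on $S$ of [TV]. It is a disjoint union of quasi-compact pieces with affine diagonal, indexed by $c_2$. These are empty for $c_2\ll0$ by Bogomolov's inequality [HL]. Every statement about functors is to be read for a fixed $c_2$ on the source and on the target. Base change and the projection formula then hold for all the maps we use [DG].

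**2.2.** Call a perfect complex *two-term* if it has Tor-amplitude in $[-1,0]$. For a two-term complex $\mathcal V$ on a stack $B$, the projectivization $\pi:\mathbb P(\mathcal V)\to B$ classifies maps $\mathcal V\to\mathcal O(1)$ to a line bundle that are surjective on $H^0$.

The complex $\mathcal V^\vee[1]$ is again two-term. Its projectivization classifies maps $\mathcal O(-1)[1]\to\mathcal V$ that are nonzero at every point. The *incidence locus* classifies one map of each kind, together with a null-homotopy of their composition.

**Theorem 2.3** (Jiang [J]). *Let $\mathcal V$ be a two-term complex of rank $\delta$.*

*(a) The map $\pi$ is proper and quasi-smooth, with relative dualizing complex $(\det\mathcal V)(-\delta)[\delta-1]$.*

*(b) For all $d\in\mathbb Z$ there is an exact triangle, whose first arrow is the natural map:*

$$
\operatorname{Sym}^d\mathcal V\to\pi_*\mathcal O(d)\to(\operatorname{Sym}^{-d-\delta}\mathcal V\otimes\det\mathcal V)^\vee[1-\delta].
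$$

*(c) Suppose $\delta\ge1$. Then $\pi^*$ is fully faithful. So is the functor $\Phi:D_{\mathbb P(\mathcal V^\vee[1])}\to D_{\mathbb P(\mathcal V)}$ given by pull-back to the incidence locus followed by push-forward. Moreover,*

$$
D_{\mathbb P(\mathcal V)}=\langle\operatorname{Im}\Phi,\ \pi^*D_B\otimes\mathcal O(1),\dots,\pi^*D_B\otimes\mathcal O(\delta)\rangle .
$$

Our convention is that there are no morphisms from right to left in a semiorthogonal decomposition.

**2.4.** Given $x:B\to S$, let $\Gamma:B\to B\times S$ be its graph, and write $\mathcal F_x=\Gamma^*\mathcal F$ and $\omega=x^*\omega_S$. A torsion-free sheaf on $S$ has homological dimension at most one, so the universal sheaf $\mathcal U$ on $\mathcal M\times S$ is two-term.

A *step* is an exact triangle

$$
\mathcal F_0\to\mathcal F_1\to\Gamma_*\mathcal L,
$$

where $\mathcal F_0,\mathcal F_1\in\mathcal M(B)$ and $\mathcal L$ is a line bundle on $B$. The stack of steps is $\mathfrak Z_1$. Since $\Gamma^!=\omega^{-1}[-2]\otimes\Gamma^*$, a step gives by adjunction two maps

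$$
\mathcal F_{1,x}\to\mathcal L,\qquad \mathcal L\omega[1]\to\mathcal F_{0,x}. \tag{2.2}
$$

The stack $\mathfrak Z_2^\bullet$ classifies two consecutive steps at the same point, with line bundles $\mathcal L_1$ and $\mathcal L_2$, together with a null-homotopy of

$$
\mathcal L_2\omega[1]\to\mathcal F_{1,x}\to\mathcal L_1. \tag{2.3}
$$

The determinant of $\Gamma_*\mathcal L$ is trivial, because in the universal case it is supported in codimension two on a smooth stack. Hence $p_+^*\det\mathcal U\cong p_-^*\det\mathcal U$, and tensoring with $\det\mathcal U$ commutes with $p_\pm^*$, $p_{\pm*}$ and $Y$.

On $\mathfrak Z_1$ we define

$$
\mathcal N=\operatorname{Fib}(\mathcal F_{1,x}\to\mathcal L),\qquad\mathcal K=\operatorname{Cone}(\mathcal L\omega[1]\to\mathcal F_{0,x}).
$$

**Proposition 2.5** (cf. [N1, J]). *The complexes $\mathcal N$ and $\mathcal K$ are two-term, and the four Hecke maps are the following projectivizations.*

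| map | complex | rank | determinant | $\mathcal O(1)$ |
|---|---|---|---|---|
| $p_-$ | $\mathcal U$ | $r$ | $\det\mathcal U$ | $\mathcal L$ |
| $p_+$ | $\mathcal U^\vee[1]$ | $-r$ | $\det\mathcal U$ | $(\mathcal L\omega)^{-1}$ |
| $\pi_-$ | $\mathcal K$ | $r+1$ | $\mathcal L\omega\det\mathcal U$ | $\mathcal L_1$ |
| $\pi_+$ | $\mathcal N^\vee[1]$ | $1-r$ | $\mathcal L^{-1}\det\mathcal U$ | $(\mathcal L_2\omega)^{-1}$ |

*The incidence locus of $\mathcal U$ is $\mathfrak Z_2^\bullet$.*

*Proof.* Either map in (2.2) determines the triangle. Over a point, the resulting complex is a torsion-free sheaf exactly when the given map is nonzero. It is then slope semistable, since it agrees with the given sheaf away from $x$. This proves the first two rows and the last assertion.

The maps (2.2) are nonzero at every point, so $\mathcal N$ and $\mathcal K$ are two-term. A null-homotopy of (2.3) amounts to an extension of its second arrow to $\mathcal K$. It equally amounts to a lift of its first arrow to $\mathcal N$. This gives the last two rows. $\square$

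**Remark 2.6.** As steps preserve determinants, all our arguments also apply after base change of $\mathcal M$ from the derived Picard stack to the classical one. Under Assumptions A and S of [N1], this yields $\mathbb G_m$-gerbes over the smooth varieties studied there.

**Proposition 2.7.** *We have*

$$
p_{-*}\mathcal L^ip_-^*\cong\operatorname{Sym}^i\mathcal U\quad\text{for }i>-r, \tag{2.4}
$$

$$
p_{-*}Y\cong p_{+*},\qquad p_{-*}\mathcal L^{-1}Y=0, \tag{2.5}
$$

*and an exact triangle*

$$
p_-^*p_{+*}\to Y\to\mathbf q\,\mathcal L^{-1}Y\mathcal L. \tag{2.6}
$$

*Proof.* Formula (2.4) is Theorem 2.3(b) for $p_-$. The same result for $\pi_-$ gives $\pi_{-*}\mathcal O=\mathcal O$ and $\pi_{-*}\mathcal L_1^{-1}=0$. Since $p_-\pi_+=p_+\pi_-$, this proves (2.5).

Let $Z$ be the stack of pairs of consecutive steps at the same point. Its structure sheaf is the kernel of $p_-^*p_{+*}$. Put $\xi=\mathcal L_2\omega\mathcal L_1^{-1}$, so that (2.3) is a map $\xi[1]\to\mathcal O_Z$. Then

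$$
\mathcal O_{\mathfrak Z_2^\bullet}=\mathcal O_Z\otimes_{\operatorname{Sym}(\xi[1])}\mathcal O_Z,
$$

where $\xi[1]$ acts on the first factor through (2.3), and on the second by zero. The augmentation ideal of $\operatorname{Sym}(\xi[1])=\mathcal O_Z\oplus\xi[1]$ is $\xi[1]$ with the trivial action. Tensoring the augmentation sequence with the first factor gives

$$
\xi[1]\otimes\mathcal O_{\mathfrak Z_2^\bullet}\to\mathcal O_Z\to\mathcal O_{\mathfrak Z_2^\bullet},
$$

and (2.6) follows. $\square$

The triangle (2.6) lifts the excess intersection formula of [N1].

## 3. Derived categories

**3.1.** Write $\mathcal C=D_{\mathfrak Z_1}$, and let $\mathcal D_i\subset\mathcal C$ be the image of the fully faithful functor $\mathcal L^ip_-^*$. By Theorem 2.3(c), the functor $Y$ is fully faithful too. Thus $\mathcal C$ contains a copy of itself, and we can iterate the projectivization formula. We first place this copy in each of its $r+1$ possible positions.

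**Proposition 3.2.** *For $1\le k\le r+1$ there is a semiorthogonal decomposition*

$$
\mathcal C=\langle\mathcal D_{k-r},\dots,\mathcal D_0,\ Y\mathcal C,\ \mathcal D_1,\dots,\mathcal D_{k-1}\rangle. \tag{3.1}
$$

*Proof.* The case $k=r+1$ is Theorem 2.3(c). The right adjoint of $\mathcal L^kp_-^*$ is $p_{-*}\mathcal L^{-k}$. By Theorem 2.3(a), the left adjoint of $\mathcal L^{k-r}p_-^*$ is the same functor tensored with $\det\mathcal U[r-1]$. Hence $\mathcal D_k^\perp={}^\perp\mathcal D_{k-r}$, and

$$
\mathcal C=\langle\mathcal D_k^\perp,\mathcal D_k\rangle=\langle\mathcal D_{k-r},\mathcal D_k^\perp\rangle .
$$

So the case $k+1$ implies the case $k$. $\square$

**3.3.** Let $I_k=\{k-r,\dots,k-1\}$. Write the projection onto the middle term of (3.1) as $YP_k$. Then

$$
P_kY\cong\mathrm{Id},\qquad P_k\mathcal D_i=0\quad\text{for }i\in I_k.
$$

Applying an exact functor $F$ to the filtration of the identity given by (3.1), we obtain

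$$
F\cong FYP_k\qquad\text{if }F\mathcal D_i=0\text{ for all }i\in I_k. \tag{3.2}
$$

If $F$ is only known to kill $\mathcal D_{k-r},\dots,\mathcal D_0$, the same isomorphism holds on the subcategory $\langle\mathcal D_{k-r},\dots,\mathcal D_0,Y\mathcal C\rangle$.

**Proposition 3.4.** *For $1\le k\le r$ we have $P_{k+1}\mathcal L\cong\mathbf q\mathcal LP_k$. For $1\le k\le r+1$ we have*

$$
P_k\cong\omega^{k-r}\det\mathcal U\circ\mathcal L^{k-r}\,\pi_{-*}\pi_+^*\,\mathcal L^{-k}\,[2k-r-2]. \tag{3.3}
$$

*Proof.* Tensoring (2.6) with $\mathcal L$ gives

$$
\mathcal Lp_-^*p_{+*}\to\mathcal LY\to\mathbf qY\mathcal L. \tag{3.4}
$$

Since $1\in I_{k+1}$, this yields $P_{k+1}\mathcal LY\cong\mathbf q\mathcal L$. The first claim is now (3.2) for $F=P_{k+1}\mathcal L$.

The functor $P_{r+1}$ is the left adjoint of $Y$, namely $\pi_{-*}(\omega_{\pi_-}\otimes\pi_+^*(-))$. By Proposition 2.5,

$$
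\omega_{\pi_-}=\mathcal L_1^{-r-1}\mathcal L_2\,\omega\det\mathcal U[r].
$$

This is (3.3) for $k=r+1$. The other cases follow from the first claim. $\square$

**3.5.** Substitute (3.1) into its own middle term, and repeat. Because $Y$ raises $c_2$ by one, the middle term $Y^j\mathcal C$ vanishes at any given $c_2$ once $j$ is large. We obtain

$$
\mathcal C=\langle\mathcal A_k,\mathcal B_k\rangle, \tag{3.5}
$$

where, with $j$ ranging over the nonnegative integers,

- $\mathcal A_k$ is generated by the $Y^j\mathcal D_i$ with $k-r\le i\le0$;
- $\mathcal B_k$ is generated by the $Y^j\mathcal D_i$ with $1\le i\le k-1$.

Let $\beta_k\to\mathrm{Id}\to\alpha_k$ be the triangle of projections onto $\mathcal B_k$ and $\mathcal A_k$. Let $\beta_k^0$ be the projection onto $\langle\mathcal D_1,\dots,\mathcal D_{k-1}\rangle$ in (3.1). By construction,

$$
\beta_k\text{ has a filtration with pieces }Y^j\beta_k^0P_k^j,\quad j\ge0. \tag{3.6}
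$$

An exact functor that preserves both terms of (3.5) commutes with $\alpha_k$ and $\beta_k$. This applies to $Y$, to $P_k$, and to tensoring with $\omega$ or $\det\mathcal U$.

**Definition 3.6.** For $1\le k\le r+1$, put $Y^{(j)}=Y^j$ if $j\ge0$, and $Y^{(j)}=P_k^{-j}$ if $j<0$. Define

$$
\Psi_k=\alpha_k\mathcal L^kp_-^*,\qquad \mathsf W_{n,k}=p_{-*}\,Y^{(-n)}\,\Psi_k\,[1-k].
$$

Note that $P_kY^{(j)}\cong Y^{(j-1)}$ and $Y^{(j)}Y\cong Y^{(j+1)}$ for all $j\in\mathbb Z$.

Since $\mathcal A_1=\mathcal C$, we have $\Psi_1=\mathcal Lp_-^*$. Thus $\mathsf W_{0,1}=\mathcal U$, and $\mathsf W_{-n,1}=\widetilde e_{(0,\dots,0,1)}$ for $n\ge1$. Since $\mathcal A_{r+1}=0$, we have $\Psi_{r+1}=0$ and $\mathsf W_{n,r+1}=0$.

**3.7.** *Proof of Theorem 1.4, except for (3).* We have $0=\mathcal B_1\subset\dots\subset\mathcal B_{r+1}=\mathcal C$. Set $\mathcal E_k=\mathcal A_k\cap\mathcal B_{k+1}$. Restricting (3.5) to $\mathcal B_{k+1}$ gives $\mathcal B_{k+1}=\langle\mathcal E_k,\mathcal B_k\rangle$. Hence $\mathcal C=\langle\mathcal E_r,\dots,\mathcal E_1\rangle$.

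The category $\mathcal E_k=\alpha_k\mathcal B_{k+1}$ is generated by the images of the functors $\alpha_kY^j\mathcal L^kp_-^*\cong Y^j\Psi_k$. By (3.1) for $k+1$, there are no morphisms from $\mathcal D_k$ to $\mathcal B_k$. So for $E\in\mathcal D_k$ and $F\in\mathcal C$,

$$
\operatorname{RHom}(\alpha_kE,\alpha_kF)=\operatorname{RHom}(E,\alpha_kF)=\operatorname{RHom}(E,F).
$$

Taking $F\in\mathcal D_k$ shows that $\Psi_k$ is fully faithful. Taking $F\in Y^j\mathcal D_k$ with $j\ge1$, and using that $Y$ is fully faithful, gives the semiorthogonality within $\mathcal E_k$.

Property (1) follows from (2.5).

For (2), the triangle (3.4) shows by induction on $j$ that $\mathcal LY^j\mathcal D_i\subset\mathcal B_{k+1}$ for $1\le i<k$. Therefore $\mathcal L\mathcal B_k\subset\mathcal B_{k+1}$, and

$$
\alpha_{k+1}\mathcal L\Psi_k\cong\alpha_{k+1}\mathcal L^{k+1}p_-^*=\Psi_{k+1}.
$$

By (3.6) and Proposition 3.4, the functor $\beta_{k+1}\mathcal L\Psi_k$ has pieces $\mathbf q^nY^n\beta_{k+1}^0\mathcal LP_k^n\Psi_k$. As $P_k^n\Psi_k$ takes values in $\mathcal A_k$, it remains to prove that

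$$
\beta_{k+1}^0\mathcal LE\cong\mathcal Lp_-^*p_{-*}E\qquad\text{for }E\in\mathcal A_k.
$$

Both $\mathcal LE$ and $\mathcal D_1$ are right orthogonal to $\mathcal D_2,\dots,\mathcal D_k$. Hence the cone of the counit $\mathcal Lp_-^*p_{-*}E\to\mathcal LE$ is right orthogonal to $\mathcal D_1,\dots,\mathcal D_k$, as required. $\square$

**3.8.** *Proof of Corollary 1.5.* Consider the functors $Y^j\Psi_kF$, where $j\ge0$ and $F$ is a composition of $\mathsf W$'s, shifts and powers of $\omega$. Let $\mathcal T$ be the class of functors that have a filtration with pieces of this form.

The class $\mathcal T$ contains $\mathcal Lp_-^*$ and is preserved by $Y$. We claim that $\mathcal LY^j\Psi_k\in\mathcal T$. For $j=0$, this is Theorem 1.4(2). For $j\ge1$, the triangle (3.4) and Theorem 1.4(1) give

$$
\Psi_1\mathsf W_{-j,k}[k-1]\to\mathcal LY^j\Psi_k\to\mathbf qY\mathcal LY^{j-1}\Psi_k,
$$

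and the claim follows by induction. So $\mathcal T$ is also preserved by $\mathcal L$, and it contains $\mathcal L^{d_1}Y\cdots Y\mathcal L^{d_n}p_-^*$. Now apply $p_{+*}$ and use Theorem 1.4(1). $\square$

## 4. The action on $K$-theory

**4.1.** In this Section, functors stand for the operators they induce on Grothendieck groups of perfect complexes. Put

$$
Q=(-1)^rq^{1-r}\det\mathcal U\cdot\mathcal L^{-r}\pi_{-*}\pi_+^*.
$$

For $a,b,i,j\ge1$, define

$$
L_{a,i}=(-1)^{i-1}p_{+*}Y^{a-1}\mathcal L^ip_-^*,\qquad U_{b,j}=(-1)^{j-1}p_{-*}\mathcal L^jQ^bp_-^*.
$$

Since $\pi_{-*}\pi_+^*p_-^*=p_+^*$, these are, up to the displayed signs, the operators $e_{(0,\dots,0,i)}$ and $f_{(0,\dots,0,j)}$ of [N1]. Set $L_{0,0}=U_{0,0}=1$, and let all other $L$'s and $U$'s with a zero index vanish. The currents of [N2, N3] are

$$
W_{n,k}=\sum_{\substack{a,b\ge0\\ b-a=n}}\ \sum_{\substack{i,s,j\ge0\\ i+s+j=k}}q^{(k-1)b}\,L_{a,i}\cdot\wedge^s\mathcal U\cdot U_{b,j}. \tag{4.1}
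$$

**4.2.** *Proof of Theorem 1.4(3).* The projection $\beta_k^0$ is a finite extension of compositions of the functors $\mathcal L^ip_-^*p_{-*}\mathcal L^{-i}$, so it preserves perfect complexes. By (3.3) and (3.6), so do $\alpha_k$ and $\mathsf W_{n,k}$.

We will use the identity

$$
\sum_{s+j=l}(-1)^s\wedge^s\mathcal U\cdot\operatorname{Sym}^j\mathcal U=\delta_{l,0}. \tag{4.2}
$$

We claim that

$$
\beta_k^0=\sum_{\substack{i+s+j=k\\ i,j\ge1,\ s\ge0}}(-1)^s\,\mathcal L^ip_-^*\cdot\wedge^s\mathcal U\cdot p_{-*}\mathcal L^{j-k}.
$$

Indeed, the right-hand side vanishes on the right orthogonal of $\mathcal D_1,\dots,\mathcal D_{k-1}$. By (2.4) and (4.2), it is the identity on each of these categories.

For $a,b\ge0$ and $i,j\ge1$, set

$$
l_{a,i}=p_{-*}Y^a\mathcal L^ip_-^*,\qquad u_{b,j}=p_{-*}\mathcal L^{j-k}P_k^b\mathcal L^kp_-^*.
$$

Then $l_{0,i}=u_{0,i}=\operatorname{Sym}^i\mathcal U$. Formula (3.3) reads $P_k=q^{k-1}\mathcal L^kQ\mathcal L^{-k}$, so for $a,b\ge1$ we have

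$$
l_{a,i}=(-1)^{i-1}L_{a,i},\qquad u_{b,j}=(-1)^{j-1}q^{(k-1)b}U_{b,j}.
$$

By (3.6), $Y^{(-n)}\beta_k=\sum_{b-a=n}Y^a\beta_k^0P_k^b$. Since $\alpha_k=1-\beta_k$, we get

$$
(-1)^{k-1}\mathsf W_{n,k}=p_{-*}Y^{(-n)}\mathcal L^kp_-^*-\sum_{b-a=n}\ \sum_{\substack{i+s+j=k\\ i,j\ge1}}(-1)^s\,l_{a,i}\cdot\wedge^s\mathcal U\cdot u_{b,j}.
$$

The summands with $a,b\ge1$ are $(-1)^{k-1}$ times the corresponding summands of (4.1). There is exactly one pair $(a,b)$ with $ab=0$, and we combine its summands with the first term.

If $b=0$, the first term is $l_{a,k}$, and by (4.2) the total is

$$
\sum_{i=1}^k(-1)^{k-i}\,l_{a,i}\cdot\wedge^{k-i}\mathcal U.
$$

If $a=0$, the total is likewise $\sum_{j=1}^k(-1)^{k-j}\wedge^{k-j}\mathcal U\cdot u_{b,j}$. When $a=b=0$, both expressions equal $(-1)^{k-1}\wedge^k\mathcal U$. In every case, the total is $(-1)^{k-1}$ times the remaining part of (4.1). $\square$

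## 5. The Ext functor

**5.1.** Objects attached to $\mathcal M'$ carry a prime, which we omit from functors. We write $H(\mathcal F,\mathcal F')$ for $\operatorname{RHom}$ along $S$. On $\mathfrak Z_1\times_S\mathfrak Z_1'$, consider the perfect complex

$$
\mathcal H=H(\mathcal F_1,\mathcal F_1')\times_{H(\mathcal F_1,\Gamma_*\mathcal L')}\mathcal L^{-1}\mathcal L'.
$$

It parametrizes homomorphisms from the first step to the second whose effect on the quotients comes from a map of line bundles $\mathcal L\to\mathcal L'$.

**Proposition 5.2.** *There are exact triangles*

$$
\mathcal H\to H(\mathcal F_1,\mathcal F_1')\to\mathcal N^\vee\otimes\mathcal L', \tag{5.1}
$$

$$
\mathcal H\to H(\mathcal F_0,\mathcal F_0')\to(\mathcal L\omega[1])^\vee\otimes\mathcal K', \tag{5.2}
$$

$$
H(\mathcal F_1,\mathcal F_0')\to\mathcal H\to\mathcal L^{-1}\mathcal L'. \tag{5.3}
$$

*The second arrows in (5.1) and (5.2) restrict a homomorphism to $x$, and compose it with the tautological maps.*

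*Proof.* We have $H(\mathcal F_1,\Gamma_*\mathcal L')=\mathcal F_{1,x}^\vee\otimes\mathcal L'$, so (5.1) and (5.3) follow from the definition.

Let $\widetilde{\mathcal H}$ be the complex of morphisms from the arrow $\mathcal F_1\to\Gamma_*\mathcal L$ to the arrow $\mathcal F_1'\to\Gamma_*\mathcal L'$. Then

$$
\mathcal H=\widetilde{\mathcal H}\times_{H(\Gamma_*\mathcal L,\Gamma_*\mathcal L')}\mathcal L^{-1}\mathcal L'.
$$

Rotation of triangles is an autoequivalence of the category of arrows of a stable $\infty$-category. So $\widetilde{\mathcal H}$ is also the complex of morphisms from $\Gamma_*\mathcal L[-1]\to\mathcal F_0$ to $\Gamma_*\mathcal L'[-1]\to\mathcal F_0'$. It follows that

$$
\mathcal H\cong H(\mathcal F_0,\mathcal F_0')\times_{H(\Gamma_*\mathcal L[-1],\mathcal F_0')}\mathcal L^{-1}\mathcal L'.
$$

Since $H(\Gamma_*\mathcal L[-1],\mathcal F_0')=(\mathcal L\omega[1])^\vee\otimes\mathcal F'_{0,x}$, this is (5.2). $\square$

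**Definition 5.3.** Let $\mathsf G=(\mathsf G_d)$ be the sequence of functors $\mathcal C'\to\mathcal C$ with kernels

$$
\operatorname{Sym}^{d-1}(\mathcal H^\vee)\otimes\mathcal L\,\mathcal L'^{-1}[1]\qquad\text{on }\mathfrak Z_1\times_S\mathfrak Z_1'.
$$

**5.4.** To move a step from one side of $\mathsf G$ to the other, we must compare two projectivizations. Let $\mathcal I,\mathcal J$ be two-term complexes of ranks $\kappa,\lambda$ on a stack $B$, with projections $\pi:\mathbb P(\mathcal I)\to B$ and $\rho:\mathbb P(\mathcal J)\to B$. Let $H$ be a perfect complex with a map $H\to\mathcal I\otimes\mathcal J[-1]$. Put

$$
H_{\mathcal I}=\operatorname{Fib}\big(H\to\mathcal J(1)[-1]\big)\ \text{ on }\mathbb P(\mathcal I),\qquad H_{\mathcal J}=\operatorname{Fib}\big(H\to\mathcal I(1)[-1]\big)\ \text{ on }\mathbb P(\mathcal J).
$$

The following will be proved in Section 6.

**Proposition 5.5.** *Given $v,e\in\mathbb Z$, set*

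$$
u=v-e-\kappa,\qquad f=-e-\kappa-\lambda,\qquad T=\det\mathcal J\otimes(\det\mathcal I)^{-1}[\kappa+\lambda+2e].
$$

*There are exact triangles with a common third term*

$$
\Phi\to\pi_*\big(\operatorname{Sym}^v(H_{\mathcal I}^\vee)(e)\big)\to R,\qquad \Phi'\to\rho_*\big(\operatorname{Sym}^u(H_{\mathcal J}^\vee)(f)\big)\otimes T\to R.
$$

*The complexes $\Phi$ and $\Phi'$ have filtrations with pieces, respectively,*

$$
\operatorname{Sym}^{v-s}(H^\vee)\otimes\operatorname{Sym}^s(\mathcal J^\vee[2])\otimes\operatorname{Sym}^{e-s}\mathcal I,\qquad 0\le s\le e,
$$

$$
\operatorname{Sym}^{u-s}(H^\vee)\otimes\operatorname{Sym}^s(\mathcal I^\vee[2])\otimes\operatorname{Sym}^{f-s}\mathcal J\otimes T,\qquad 0\le s\le f.
$$

*In particular, $\Phi=0$ if $e<0$, and $\Phi'=0$ if $f<0$.*

**Proposition 5.6.** *There are isomorphisms*

$$
\mathsf GY\cong\gamma\,Y\mathsf G, \tag{5.4}
$$

$$
p_{-*}\mathcal L^{-1}\mathsf G\mathcal L\cong t\,\mathsf Ap_{-*}[1], \tag{5.5}
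$$

*and an exact triangle*

$$
\mathsf G\to t^{-1}\mathcal L^{-1}\mathsf G\mathcal L\to p_-^*\mathsf Ap_{+*}[1]. \tag{5.6}
$$

*Proof.* For (5.4), we work on $B=\mathfrak Z_1\times_S\mathfrak Z_1'$ with

$$
\mathcal I=\mathcal K',\qquad\mathcal J=\mathcal N^\vee[1],\qquad H=H(\mathcal F_1,\mathcal F_0')\to\mathcal F_{1,x}^\vee\otimes\mathcal F'_{0,x}\to\mathcal N^\vee\otimes\mathcal K'.
$$

By Proposition 2.5, $\mathbb P(\mathcal I)$ adds a step below $\mathcal F_0'$, and $\mathbb P(\mathcal J)$ adds a step above $\mathcal F_1$. By (5.1), $H_{\mathcal I}$ is the complex $\mathcal H$ from the given unprimed step to the new primed one. By (5.2), $H_{\mathcal J}$ is the complex $\mathcal H$ from the new unprimed step to the given primed one. So the kernels of $\mathsf G_dY$ and $Y\mathsf G_{d-r}$ are

$$
\pi_*\big(\operatorname{Sym}^{d-1}(H_{\mathcal I}^\vee)(-1)\big)\otimes\mathcal L[1],\qquad\rho_*\big(\operatorname{Sym}^{d-r-1}(H_{\mathcal J}^\vee)(-1)\big)\otimes(\mathcal L'\omega)^{-1}[1].
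$$

Apply Proposition 5.5 with $\kappa=r+1$, $\lambda=1-r$, $v=d-1$ and $e=-1$. Then $u=d-r-1$ and $f=-1$, so $\Phi=\Phi'=0$. Since

$$
T=\det\mathcal U\otimes(\det\mathcal U')^{-1}\otimes(\mathcal L\mathcal L'\omega)^{-1},
$$

we obtain (5.4).

The kernel of $\mathcal L^{-1}\mathsf G_{d+1}\mathcal L$ is $\operatorname{Sym}^d(\mathcal H^\vee)[1]$. Applying (2.1) to the dual of (5.3) therefore gives (5.6).

The dual of (5.3) receives a map from the triangle

$$
\mathcal F_{1,x}\otimes\mathcal L'^{-1}\to H(\mathcal F_1,\mathcal F_1')^\vee\to H(\mathcal F_1,\mathcal F_0')^\vee,
$$

which is the identity on the third term. This induces a filtered map

$$
\operatorname{Sym}^dH(\mathcal F_1,\mathcal F_1')^\vee\to(p_-\times\mathrm{Id})_*\operatorname{Sym}^d(\mathcal H^\vee).
$$

On the pieces it is induced by the maps $\operatorname{Sym}^i\mathcal U\to p_{-*}\mathcal L^i$ with $i\ge0$. These are isomorphisms by (2.4), which proves (5.5). $\square$

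**Proposition 5.7.** *(a) For $i\ge1$ there is an exact triangle*

$$
\Phi_i\to\mathsf G\mathcal L^ip_-^*\to\gamma(\mathbf qt)^i\,Y\mathcal L^ip_-^*\mathsf A.
$$

*The functor $\Phi_i$ has a filtration in which one piece is $t^i\mathcal L^ip_-^*\mathsf A[1]$, and every other piece takes values in one of $\mathcal D_1,\dots,\mathcal D_{i-1}$.*

*(b) For $i\le0$ there is an exact triangle*

$$
\Phi_i\to\gamma(\mathbf qt)^i\,Y\mathcal L^ip_-^*\mathsf A\to\mathsf G\mathcal L^ip_-^*.
$$

*The functor $\Phi_i$ has a filtration in which every piece takes values in one of $\mathcal D_i,\dots,\mathcal D_0$.*

*Proof.* We work on $B=\mathfrak Z_1\times\mathcal M'$ with

$$
\mathcal I=\mathcal F'_x,\qquad\mathcal J=\mathcal N^\vee[1],\qquad H=H(\mathcal F_1,\mathcal F')\to\mathcal N^\vee\otimes\mathcal F'_x.
$$

On $\mathbb P(\mathcal I)=\mathfrak Z_1\times_S\mathfrak Z_1'$ we have $H_{\mathcal I}=\mathcal H$, by (5.1). On $\mathbb P(\mathcal J)=\mathfrak Z_2^\bullet\times\mathcal M'$ we have

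$$
H_{\mathcal J}=\operatorname{Fib}\big(H(\mathcal F_1,\mathcal F')\to H(\Gamma_*\mathcal L_2[-1],\mathcal F')\big)=H(\mathcal F_2,\mathcal F').
$$

Apply Proposition 5.5 with $\kappa=r$, $\lambda=1-r$, $v=d-1$ and $e=i-1$. Then

$$
u=d-i-r,\qquad f=-i,\qquad T=\det\mathcal U\otimes(\det\mathcal U')^{-1}\otimes\mathcal L^{-1}[2i-1],
$$

and $\mathcal O(f)=(\mathcal L_2\omega)^i$. After tensoring with $\mathcal L[1]$, the two middle terms become the $d$-th kernels of $\mathsf G\mathcal L^ip_-^*$ and $\gamma(\mathbf qt)^iY\mathcal L^ip_-^*\mathsf A$.

If $i\ge1$, then $\Phi'=0$, and we get the triangle in (a). The kernel of $\Phi_i$ has pieces

$$
\operatorname{Sym}^{d-1-s}(H^\vee)\otimes\operatorname{Sym}^s(\mathcal N[1])\otimes\operatorname{Sym}^{i-1-s}\mathcal F'_x\otimes\mathcal L[1],\qquad0\le s\le i-1.
$$

The complex $\mathcal N[1]$ has pieces $\mathcal L$ and $\mathcal F_{1,x}[1]$. We can therefore refine the filtration so that every piece is $\mathcal L^c$ tensored with a pull-back along $p_-\times\mathrm{Id}$, where $1\le c\le s+1$. Such a kernel defines a functor with values in $\mathcal D_c$. The only piece with $c=i$ is $\mathcal L^i\otimes\operatorname{Sym}^{d-i}(H^\vee)[1]$. This proves (a).

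If $i\le0$, then $\Phi=0$, and we get the triangle in (b). Now $T\otimes\mathcal L$ is a pull-back along $p_-\times\mathrm{Id}$, while $\mathcal J$ has pieces $\mathcal F_{1,x}^\vee[1]$ and $\mathcal L^{-1}[2]$. So the same refinement involves only the powers $\mathcal L^c$ with $i\le c\le0$. $\square$

**Corollary 5.8.** *For $1\le k\le r+1$, the functors $\mathsf G_d$ send $\mathcal A_k'$ to $\mathcal A_k$ and $\mathcal B_k'$ to $\mathcal B_k$. Hence $\mathsf G\alpha_k\cong\alpha_k\mathsf G$, and $\mathsf G_d(\mathcal E_k')\subset\mathcal E_k$ for $k\le r$.*

*Proof.* By Proposition 5.7, $\mathsf G_d$ sends $\mathcal D_i'$ to $\mathcal A_k$ for $k-r\le i\le0$, and to $\mathcal B_k$ for $1\le i<k$. By (5.4), the same holds for $Y^j\mathcal D_i'$. $\square$

**5.9.** *Proof of Theorem 1.7.* Fix $1\le k\le r$ and write $P=P_k$. Note that $0\in I_k$. We will compute the functor

$$
\gamma^{-1}\,p_{-*}P\,\mathsf G\,Y^{(-n)}\Psi_k\,[1-k] \tag{5.7}
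$$

in two ways. For $i\in I_k$, the functor $P$ kills $\Phi_i$, so Proposition 5.7 gives

$$
P\mathsf G\mathcal L^ip_-^*\cong\gamma(\mathbf qt)^i\,\mathcal L^ip_-^*\mathsf A. \tag{5.8}
$$

**Claim 5.10.** *On the subcategory $\mathcal A_k'$ we have $p_{-*}P\mathsf G\cong\gamma\operatorname{Cone}\big(\mathsf Ap_{-*}P\to\mathsf Ap_{-*}\big)$.*

*Proof.* Put $\Xi=p_{-*}P\mathsf G$. Let $\mu$ be the cone of the counit $p_-^*p_{-*}\to\mathrm{Id}$ on $\mathcal C'$, that is, the projection onto $(\mathcal D_0')^\perp$. By (5.8) for $i=0$, there is an exact triangle

$$
\gamma\mathsf Ap_{-*}\to\Xi\to\Xi\mu.
$$

It suffices to identify the last term with $\gamma\mathsf Ap_{-*}P[1]$ on $\mathcal A'_k$.

The functor $\mu$ kills $\mathcal D_0'$. For $k-r\le i<0$, it is the identity on $\mathcal D_i'$ by (2.4), and $\Xi$ kills $\mathcal D_i'$ by (5.8) and (2.4). So $\Xi\mu$ kills $\mathcal D'_{k-r},\dots,\mathcal D_0'$. By Subsection 3.3,

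$$
\Xi\mu\cong\Xi\mu YP\qquad\text{on }\mathcal A_k'.
$$

It remains to compute $\Xi\mu Y$. We use three isomorphisms:

$$
\mu Y\cong\mathbf q\mathcal L^{-1}Y\mathcal L,\qquad P\mathsf G\mathcal L^{-1}\cong t^{-1}P\mathcal L^{-1}\mathsf G,\qquad\mathbf qP\mathcal L^{-1}Y\cong\mathcal L^{-1}.
$$

The first holds because the first term of (2.6) takes values in $\mathcal D_0'$, while its last term takes values in $(\mathcal D_0')^\perp$ by (2.5). The other two follow by applying $P$, which kills $\mathcal D_0$, to (5.6) and (2.6). Combining them with (5.4) and (5.5), we find

$$
\begin{aligned}
\Xi\mu Y&\cong\mathbf q\,p_{-*}P\mathsf G\mathcal L^{-1}Y\mathcal L
\cong\mathbf qt^{-1}\,p_{-*}P\mathcal L^{-1}\mathsf GY\mathcal L\\
&\cong\mathbf qt^{-1}\gamma\,p_{-*}P\mathcal L^{-1}Y\mathsf G\mathcal L
\cong t^{-1}\gamma\,p_{-*}\mathcal L^{-1}\mathsf G\mathcal L
\cong\gamma\,\mathsf Ap_{-*}[1].
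\end{aligned}
$$

This proves the Claim. $\square$

Since $Y^{(-n)}\Psi_k$ takes values in $\mathcal A_k'$, Claim 5.10 identifies (5.7) with the left-hand side of (1.2).

For the second computation, we show that

$$
P\mathsf GY^{(-n)}\cong\gamma^{-n}\,Y^{(-n-1)}\mathsf G\qquad\text{for all }n\in\mathbb Z. \tag{5.9}
$$

For $n\le0$, this follows from (5.4). By (5.8), the functor $P^2\mathsf G$ kills $\mathcal D_i'$ for all $i\in I_k$. Hence (3.2) and (5.4) give

$$
P^2\mathsf G\cong P^2\mathsf GYP\cong\gamma\,P\mathsf GP,
$$

and (5.9) follows for $n>0$ by induction.

Thus (5.7) is isomorphic to $\gamma^{-n-1}p_{-*}Y^{(-n-1)}\mathsf G\Psi_k[1-k]$. By Corollary 5.8, we have $\mathsf G\Psi_k\cong\alpha_k\mathsf G\mathcal L^kp_-^*$. Apply $\alpha_k$ to the triangle of Proposition 5.7(a) with $i=k$. It commutes with $Y$ and kills all but one piece of $\Phi_k$, so

$$
\mathsf G\Psi_k\cong t^k\operatorname{Cone}\big(\gamma\,\mathbf q^k\,Y\Psi_k\mathsf A[-1]\to\Psi_k\mathsf A[1]\big).
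$$

Composing with $\gamma^{-n-1}p_{-*}Y^{(-n-1)}[1-k]$ gives the right-hand side of (1.2). $\square$

## 6. Two projectivizations

**6.1.** *Proof of Proposition 5.5.* The given map $H[1]\to\mathcal I\otimes\mathcal J$ defines a commutative algebra object of $D_B$:

$$
\mathcal R=\operatorname{Sym}(\mathcal I\oplus\mathcal J)\otimes_{\operatorname{Sym}(H[1])}\mathcal O_B.
$$

We give $\mathcal I$, $\mathcal J$ and $H$ the bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. Both triangles will come from the single component $\mathcal R_{u,v}$.

The free algebra functor preserves pushouts. So $\mathcal R$ is the free $\operatorname{Sym}\mathcal I$-algebra on the graded module

$$
V=\operatorname{Cone}\big(H[1]\otimes(\operatorname{Sym}\mathcal I)(-1)\to\mathcal J\otimes\operatorname{Sym}\mathcal I\big).
$$

Consequently $\mathcal R_{\bullet,v}=\operatorname{Sym}^vV$, and this module has a filtration with pieces

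$$
\operatorname{Sym}^{v-s}(H[2])\otimes\operatorname{Sym}^s\mathcal J\otimes(\operatorname{Sym}\mathcal I)(s-v). \tag{6.1}
$$

A graded $\operatorname{Sym}\mathcal I$-module $M$ defines a complex $\widetilde M$ on $\mathbb P(\mathcal I)$, by restriction from $[\operatorname{Spec}\operatorname{Sym}\mathcal I/\mathbb G_m]$. This construction is symmetric monoidal, and it comes with natural maps $M_u\to\pi_*\widetilde M(u)$. Since $\widetilde V=H_{\mathcal I}[2](-1)$, we obtain a map

$$
\mathcal R_{u,v}\to\pi_*\big(\operatorname{Sym}^v(H_{\mathcal I})(u-v)\big)[2v]. \tag{6.2}
$$

Apply Theorem 2.3(b) to each piece (6.1), and recall that $v-u-\kappa=e$. We find that the cone of (6.2) has pieces

$$
\operatorname{Sym}^{v-s}(H[2])\otimes\operatorname{Sym}^s\mathcal J\otimes(\operatorname{Sym}^{e-s}\mathcal I\otimes\det\mathcal I)^\vee[1-\kappa]. \tag{6.3}
$$

All these complexes are perfect. Dualize them and tensor with $(\det\mathcal I)^{-1}[2v+1-\kappa]$, and let $R$ be the result of doing so to $\mathcal R_{u,v}$. By Grothendieck duality and Theorem 2.3(a), the target of (6.2) becomes $\pi_*(\operatorname{Sym}^v(H_{\mathcal I}^\vee)(e))$. The pieces (6.3) become the stated pieces of $\Phi$. This is the first triangle.

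Exchanging the roles of $\mathcal I$ and $\mathcal J$ gives a map

$$
\mathcal R_{u,v}\to\rho_*\big(\operatorname{Sym}^u(H_{\mathcal J})(v-u)\big)[2u].
$$

As $u-v-\lambda=f$, its cone has pieces

$$
\operatorname{Sym}^{u-s}(H[2])\otimes\operatorname{Sym}^s\mathcal I\otimes(\operatorname{Sym}^{f-s}\mathcal J\otimes\det\mathcal J)^\vee[1-\lambda].
$$

Again dualize and tensor with $(\det\mathcal I)^{-1}[2v+1-\kappa]$. This time a factor

$$
\det\mathcal J\otimes(\det\mathcal I)^{-1}[\lambda-\kappa+2(v-u)]=T
$$

is left over, and we obtain the second triangle with the stated pieces of $\Phi'$. $\square$

## References

[AGT] L. Alday, D. Gaiotto, Y. Tachikawa, *Liouville correlation functions from four-dimensional gauge theories*, Lett. Math. Phys. 91 (2010).

[BFK] M. Ballard, D. Favero, L. Katzarkov, *Variation of geometric invariant theory quotients and derived categories*, J. Reine Angew. Math. 746 (2019).

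[BFN] A. Braverman, M. Finkelberg, H. Nakajima, *Instanton moduli spaces and $\mathcal W$-algebras*, Astérisque 385 (2016).

[CGM] E. Carlsson, E. Gorsky, A. Mellit, *The $\mathbb A_{q,t}$ algebra and parabolic flag Hilbert schemes*, Math. Ann. 376 (2020).

[CNO] E. Carlsson, N. Nekrasov, A. Okounkov, *Five dimensional gauge theories and vertex operators*, Mosc. Math. J. 14 (2014).

[CO] E. Carlsson, A. Okounkov, *Exts and vertex operators*, Duke Math. J. 161 (2012).

[CL] S. Cautis, A. Licata, *Vertex operators and 2-representations of quantum affine algebras*, arXiv:1112.6189.

[CLLS] S. Cautis, A. Lauda, A. Licata, J. Sussan, *W-algebras from Heisenberg categories*, arXiv:1501.00589.

[DG] V. Drinfeld, D. Gaitsgory, *On some finiteness questions for algebraic stacks*, Geom. Funct. Anal. 23 (2013).

[FRS] E. Frenkel, N. Reshetikhin, M. Semenov-Tian-Shansky, *Drinfeld–Sokolov reduction for difference operators and deformations of $W$-algebras I*, Comm. Math. Phys. 192 (1998).

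[G] I. Grojnowski, *Instantons and affine algebras I. The Hilbert scheme and vertex operators*, Math. Res. Lett. 3 (1996).

[Hal] D. Halpern-Leistner, *The derived category of a GIT quotient*, J. Amer. Math. Soc. 28 (2015).

[HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.

[J] Q. Jiang, *Derived projectivizations of complexes*, arXiv:2202.11636.

[JL] Q. Jiang, N. C. Leung, *Derived category of projectivization and flops*, Adv. Math. 396 (2022).

[MO] D. Maulik, A. Okounkov, *Quantum groups and quantum cohomology*, Astérisque 408 (2019).

[Nak] H. Nakajima, *Heisenberg algebra and Hilbert schemes of points on projective surfaces*, Ann. of Math. 145 (1997).

[N1] A. Neguț, *Hecke correspondences for smooth moduli spaces of sheaves*, Publ. Math. IHÉS 135 (2022).

[N2] A. Neguț, *W-algebras associated to surfaces*, arXiv:1710.03217.

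[N3] A. Neguț, *AGT relations for sheaves on surfaces*, arXiv:1711.00390.

[N4] A. Neguț, *The $q$-AGT-W relations via shuffle algebras*, Comm. Math. Phys. 358 (2018).

[OS] R. Ohkawa, J. Shiraishi, *$K$-theoretic wall-crossing formulas and multiple basic hypergeometric series*, arXiv:2402.04571.

[PS] M. Porta, F. Sala, *Two-dimensional categorified Hall algebras*, J. Eur. Math. Soc. 25 (2023).

[SV] O. Schiffmann, E. Vasserot, *Cherednik algebras, W-algebras and the equivariant cohomology of the moduli space of instantons on $\mathbb A^2$*, Publ. Math. IHÉS 118 (2013).

[TV] B. Toën, M. Vaquié, *Moduli of objects in dg-categories*, Ann. Sci. École Norm. Sup. 40 (2007).

[Z] Y. Zhao, *A categorical quantum toroidal action on Hilbert schemes*, arXiv:2009.11267.
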